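\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
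\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\title{Hurwitz spaces, small compactifications, and the cone over $\Gr(2,5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Hurwitz spaces of simply branched covers of the complex affine line have a smooth compactification that is small over the symmetric power of the line. For covers of degree $d$ with $b$ branch points, one exists if and only if $d\le5$ or $b\le11$. For the connected covers of genus $g$ with $n$ points above infinity, one exists if and only if $d\le5$, $g=0$, or $g+n\le6$. In the remaining cases there is not even a rationally smooth small compactification.

Chang proved smallness of his quasimap compactifications in degrees 3 and 4, and in degree 5 assuming a conjecture on an Igusa zeta function. We remove this assumption, over any base curve and in every characteristic other than 2, 3, and 5. We also show that over every complex base curve, no construction extends his theorem to a degree greater than 5.
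\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
The braid group acts on $b$-tuples of transpositions in the symmetric group $\mathbf{S}_d$. This action defines a finite cover $\pi:\Hur^d_b\to\Conf^b(\A^1)$, the Hurwitz space of simply branched degree $d$ covers of $\A^1$ whose sheets are labelled near infinity. Kapranov-Schechtman \cite{KS} showed that the intermediate extension of $\pi_*\Q$ to $\Sym^b(\A^1)$ computes the cohomology of the Nichols algebra $\mathfrak{B}_d$ attached to the transpositions. They asked for a compactification of the Hurwitz space with this cohomology, and Ellenberg-Tran-Westerland \cite{ETW} asked what the trace of Frobenius on it counts. Both questions are answered by a smooth compactification whose branch morphism is small.

Chang \cite{Ch} constructed smooth compactifications for $d\in\{3,4,5\}$ from quasimaps to quotients of prehomogeneous vector spaces. He proved that they are small for $d\in\{3,4\}$, and for $d=5$ conditionally \cite[Theorem 1.2]{Ch}. He also proposed finding other smooth small compactifications or proving that they do not exist \cite[\S1.2]{Ch}. In this paper we solve this problem for simply branched covers of $\A^1$ of every degree, one connected component at a time.

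\subsection{Main results}
Let $H$ be a union of components of $\Hur^d_b$. A \emph{compactification} of $H$ is a reduced Deligne-Mumford stack $Y$ with a proper morphism $\br:Y\to\Sym^b(\A^1)$ such that $\br^{-1}(\Conf^b(\A^1))=H$ and $H$ is dense in $Y$. It is \emph{small} if $\Sym^b(\A^1)$ has a stratification such that the fibers over the open stratum are finite and
\[\dim S+2\dim\br^{-1}(p)<b\]
for every other stratum $S$ and every $p\in S$. It is \emph{rationally smooth} if its coarse space is a rational homology manifold. Every smooth Deligne-Mumford stack is rationally smooth. We use the same terms for other base curves.

\subsubsection{Algebraic geometry}
A connected cover has \emph{type} $(g,\mu)$ if its smooth completion has genus $g$ and its ramification indices above $\infty$ form the partition $\mu$ of $d$. Our main result is the following classification.

\begin{theorem}\label{t:main}
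Work over $\C$. Let $H$ be a component of $\Hur^d_b$ parametrizing connected covers of type $(g,\mu)$, and let $n$ be the number of parts of $\mu$. The following are equivalent:
\begin{enumerate}[(a)]
\item $H$ has a small compactification that is a smooth variety, projective over $\Sym^b(\A^1)$.
\item $H$ has a rationally smooth small compactification.
\item $d\le5$, or $g=0$, or $g+n\le6$.
\end{enumerate}
\end{theorem}

In (b), we assume no projectivity, equivariance, or modular interpretation.

For a smooth connected pointed curve $(C;\sigma)$, let $\mathcal{H}^d_{(C;\sigma),b}$ be the stack of degree $d$ covers of $C-\sigma$ simply branched at $b$ points. For $d\in\{3,4,5\}$, it is an open substack of Chang's smooth stack $\mathcal{R}^d_{(C;\sigma),b}$ of covers with resolvents \cite[\S10.3]{Ch}.

\begin{corollary}\label{c:range}
Work over $\C$.
\begin{enumerate}[(a)]
\item $\Hur^d_b$ has a smooth small compactification if and only if $d\le5$ or $b\le11$. The same holds with ``rationally smooth'' in place of ``smooth.''
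\item For every $(C;\sigma)$, every $d\ge6$, and every even $b\ge2d+10$, the stack $\mathcal{H}^d_{(C;\sigma),b}$ has no rationally smooth small compactification.
\end{enumerate}
\end{corollary}

We prove the case $d=5$ in the full generality of Chang's conditional statement.

\begin{theorem}\label{t:five}
Let $(C;\sigma)$ be a smooth pointed curve over a field of characteristic different from $2$, $3$, and $5$.
\begin{enumerate}[(a)]
\item $\mathcal{H}^5_{(C;\sigma),b}$ is dense in $\mathcal{R}^5_{(C;\sigma),b}$.
\item The morphism $\br:\mathcal{R}^5_{(C;\sigma),b}\to\Sym^b(C-\sigma)$ is small.
\end{enumerate}
\end{theorem}

\subsubsection{Quantum algebra}
Let $F^5_b$ be the fiber above $b[0]$ of Chang's compactification of $\Hur^5_b$. The dimension bound behind Theorem \ref{t:five} gives a sharp vanishing line.

\begin{corollary}\label{c:nichols}
There are isomorphisms $\Ext^{a,b}_{\mathfrak{B}_5}(\Q,\Q)\cong H^{b-a}(F^5_b(\C),\Q)^\vee$. These groups vanish for $b>3a$ and are nonzero for $(a,b)=(4r,12r)$, for all $r\ge0$.
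\end{corollary}

\subsection{Relation to previous work}
Chang bounds the fibers of $\br$ using Igusa's formulas for the zeta functions in degrees 3 and 4. We bound them using tangent weights at $\mathbb{G}_m$-fixed points, and we do not compute the zeta function in degree 5. Inequalities among the same weights appear in Bhargava's count of quintic fields \cite{Bh} and in the codimension estimates of Canning-Larson \cite{CL}.

In \cite[\S8.6]{Ch}, it is observed that quasimaps to smooth affine quotients lead only to prehomogeneous vector spaces. This limits one construction, and it leaves open whether other constructions work. Our obstruction applies to all of them. It rests on the theorem of Lekili-Polishchuk \cite{LP} that one of Smyth's compactifications of $\mathcal{M}_{1,6}$ is $\Gr(2,5)$. The cone over this Grassmannian parametrizes deformations of the elliptic 6-fold point; see also Stevens \cite{St}. The new step is to show that a rationally smooth small compactification would be forced to contain this cone.

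For the existence results, the genus zero space is essentially that of Ekedahl-Lando-Shapiro-Vainshtein \cite{ELSV}. When $g+n\le6$, we take the relative canonical model of Deopurkar's space of finite covers \cite{De}. This choice is suggested by Totaro's theorem that projective small resolutions are relative minimal models \cite{To}.

\subsection{Further questions}
For $d\ge6$ we work only over $\C$. It would be useful to have the new compactifications over $\mathbb{Z}[1/d!]$. We also leave open the classification for other finite groups and conjugacy classes.

\subsection{Outline of the paper}
Section \ref{s:five} treats degree 5. Section \ref{s:obstruction} proves the obstruction and can be read independently of the other sections. Section \ref{s:canonical} introduces canonical resolutions and constructs them for curve singularities of multiplicity at most 5. Section \ref{s:six} constructs them for the singularities of multiplicity 6 that we need. Section \ref{s:existence} builds the small compactifications and completes the proofs.

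\section{Notation and conventions}\label{s:notation}
\begin{enumerate}[(1)]
\item Except in Section \ref{s:five}, we work over $\C$ and pass freely to analytic spaces. We write $\Sym^b$ for $\Sym^b(\A^1)$.

\item A cover of type $(g,\mu)$ with $n$ points above $\infty$ has $b=2g-2+d+n$. We call these $n$ points its \emph{poles}, and we call the labelling of the sheets its \emph{marking}.

\item For $3\le d\le5$, we write $R^d_b$ for the marked space $\mathcal{R}^d_{M,(\PP^1;\infty),b}$ of \cite{Ch}. It is a smooth algebraic space of dimension $b$, proper over $\Sym^b$, and it restricts to $\Hur^d_b$ over $\Conf^b(\A^1)$ \cite[\S\S8, 10, 11]{Ch}. We set $R^2_b=\Sym^b$. The fiber of $R^d_b$ above $b[0]$ is $F^d_b$.

\item If $Y$ is small, then every irreducible locally closed analytic subset $Z\subset Y$ of positive codimension satisfies
\begin{equation}\label{e:small}
2\codim Z>\codim\br(Z).
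\end{equation}
In particular, $\br$ contracts no divisor.

\item The $\delta$-invariant of a reduced curve singularity is the colength of its local ring in its normalization.
\end{enumerate}

\section{The fibers of $\br$ in degree 5}\label{s:five}
In this section, $k$ is an algebraically closed field of characteristic different from $2$, $3$, and $5$. Let
\[G=\{(g_4,g_5)\in\GL_4\times\GL_5:(\det g_4)^2=\det g_5\},\qquad V=k^4\otimes(\det k^4)^{\vee}\otimes\Lambda^2k^5,\]
and let $\mathfrak{g}$ be the Lie algebra of $G$. A point of $R^5_b$ consists of a $G$-bundle $P$ on $\A^1$, a section $v$ of the associated bundle $V_P$ whose discriminant has degree $b$, and a marking. If we trivialize $P$, its tangent space $T$ lies in an exact sequence \cite[\S8.6.2]{Ch}
\begin{equation}\label{e:tangent}
0\to\mathfrak{g}[t]\xrightarrow{\ \xi\mapsto\xi v\ }V[t]\to T\to0.
\end{equation}

\begin{proposition}\label{p:third}
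We have $\dim F^5_b\le b/3$, with equality if $12\mid b$. If $b\le3$, then $F^5_b$ is finite.
\end{proposition}

\begin{proof}
Let $z\in\mathbb{G}_m$ act on $\A^1$ by multiplication by $z^{60}$. The order $r$ of the monodromy at infinity divides 60. Hence the action lifts to the coordinate $t^{-1/r}$ used for the marking, and so to $R^5_b$. We divide all weights by 60, so that the function $t$ has weight $-1$.

Since $F^5_b$ is proper, each of its points has a limit as $z\to\infty$. By the Bia\l ynicki-Birula theorem for smooth algebraic spaces \cite{Dr}, the points flowing to a given fixed component form a cell of dimension $\dim T_{\le0}$. Here $T=\bigoplus_xT_x$ is the weight decomposition of the tangent space at a point of that component. It therefore suffices to bound $\dim T_{\le0}$ at every fixed point.

Marked objects have no automorphisms, so a fixed pair $(P,v)$ is $\mathbb{G}_m$-equivariant. Choose homogeneous bases of the two graded free $k[t]$-modules underlying $P$. Their weights are rational numbers
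\[a_1\le\cdots\le a_4,\qquad f_1\le\cdots\le f_5,\qquad\textstyle\sum a_i=m,\qquad\sum f_j=2m.\]
The weights of $V$ are $w_{ijl}=a_i+f_j+f_l-m$ for $j<l$. By \eqref{e:tangent}, we have $\dim T_x-\dim T_{x+1}=\dim V_x-\dim\mathfrak{g}_x$. Thus, for every function $h$,
\[\sum_x\bigl(h(x)-h(x-1)\bigr)\dim T_x=\sum_xh(x)\bigl(\dim V_x-\dim\mathfrak{g}_x\bigr).\]
Taking $h(x)=x$ gives $b=\sum w_{ijl}=2m$. Now take $h(x)=\min(x,0)$. Then $h(x)-h(x-1)$ is nonnegative, and it equals 1 for $x\le0$. Hence
\[\dim T_{\le0}\le\rho+\sum\min(w_{ijl},0),\]
where
\[\rho=-3a_1-a_2+a_3+3a_4-4f_1-2f_2+2f_4+4f_5\]
is the sum of the positive weights of $\mathfrak{g}$. Consider the disjoint sets of indices
\begin{align*}
I_1&=\{112,113,114,115,123,124,212,213,214,223,312,313\},\\
I_2&=\{125,224,323,412\}.
\end{align*}
Adding up, we find
\[\rho+\sum_{I_1}w_{ijl}=m-f_2,\qquad\sum_{I_2}w_{ijl}=3f_2-m.\]
Since $\min(w,0)\le cw$ for all $0\le c\le1$, we obtain
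\[\dim T_{\le0}\le(m-f_2)+\tfrac13(3f_2-m)=b/3.\]

If $b\le3$, the associated quintic cover has total $\delta$-invariant at most 1. It is obtained from one of finitely many smooth covers by introducing at most one node or cusp above 0. Such a cover is Gorenstein, so it determines $(P,v)$ by \cite[\S5.5]{Ch}. Thus $F^5_b$ is finite.

Finally, let $L\subset k[[t]]^5$ be a rank 3 summand containing 1. Then $k[[t]]\cdot1+t^rL+t^{2r}k[[t]]^5$ is a subalgebra of colength $6r$. As $L$ varies modulo $t^r$, these subalgebras form a family of dimension $4r$. Each comes from an element of $V(k[[t]])$ by \cite{OD}, so $\dim F^5_{12r}\ge4r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:five}]
We may extend the base field to its algebraic closure. Put $\epsilon(b)=0$ for $b\le3$ and $\epsilon(b)=\lfloor b/3\rfloor$ otherwise. By Proposition \ref{p:third} and \cite[\S11.2]{Ch}, the weighted number of $G(\mathbb{F}_{q^r}[[t]])$-orbits in $V(\mathbb{F}_{q^r}[[t]])$ with discriminant of valuation $b$ is $O(q^{r\epsilon(b)})$ as $r\to\infty$, for all $q$ prime to 30. In \cite[\S9]{Ch}, such an estimate is converted into a bound on all fibers, in all the allowed characteristics, by the Lang-Weil bounds and spreading out. It gives
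\[\dim\br^{-1}\Bigl(\sum_{i=1}^\ell b_i[c_i]\Bigr)\le\sum_{i=1}^\ell\epsilon(b_i)\]
for distinct points $c_i$. These divisors form a stratum of dimension $\ell$, and $2\epsilon(b_i)+1\le b_i$ with equality only for $b_i=1$. This proves (b). It also shows that the complement of the Hurwitz stack has dimension less than $b$. Since $\mathcal{R}^5_{(C;\sigma),b}$ has pure dimension $b$, we get (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:nichols}]
By Theorem \ref{t:five}, the complex $R\br_*\Q$ for $R^5_b$ is the intermediate extension of $\pi_*\Q$. Its cohomology in degree $b-a$ is dual to $\Ext^{a,b}_{\mathfrak{B}_5}(\Q,\Q)$ by \cite[Corollary 3.3.5]{KS}, and it equals the cohomology of $F^5_b$ by \cite[\S11.1]{Ch}. The top nonzero cohomology of the proper space $F^5_b$ is in degree $2\dim F^5_b$. Now apply Proposition \ref{p:third}.
\end{proof}

\section{The obstruction in degree 6}\label{s:obstruction}
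A degree 6 function with simple poles on a genus one curve has six residues. They sum to zero, so they define a point of $\PP^4$. We will show that this rational map to $\PP^4$ is regular on any rationally smooth small compactification. We will then find a cone over $\Gr(2,5)$ above the general point of $\PP^4$.

\subsection{Clusters}
Let $N$ be the normalization of $\Sym^b$ in $\Hur^d_b$, and let $x\in N$ lie above $\sum b_i[c_i]$. Choose small open discs $\Delta_i$ around the $c_i$ with disjoint closures. Let $N(x)$ be the connected component containing $x$ of the preimage of $\prod\Sym^{b_i}(\Delta_i)$. Its open subset $H(x)=N(x)\cap\Hur^d_b$ is connected.

On $H(x)$, the marked cover is constant outside the discs. We call the connected components of the preimages of the discs the \emph{clusters} of $x$. A cluster $\Sigma\to\Delta_i$ extends uniquely to a cover $\widehat\Sigma\to\PP^1$ with no further branching in $\A^1$. Topologically, we cap each boundary circle of $\Sigma$ with a disc containing one pole. The \emph{type} of $\Sigma$ is the type of $\widehat\Sigma$. A choice of paths from infinity to the discs marks each $\widehat\Sigma$. Let $N_\Sigma$ be the corresponding component of the normalization. Then $N(x)$ is an open subset of $\prod_\Sigma N_\Sigma$. Indeed, over $\prod\Sym^{b_i}(\Delta_i)$ both spaces are normal and finite, and they agree over the reduced divisors.

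Outside a subset of codimension 2 in $N_\Sigma$, at most two branch points collide. The two transpositions are then disjoint, overlapping, or equal. The corresponding local models are a pair of double covers, the family $t=z^3+az+c$, and the family $z^2=t^2+at+c$. So outside codimension 2, the covers $\widehat\Sigma$ extend to a flat family of finite covers $f$ whose sources have at most one node.

Now suppose that $\Sigma$ has genus one, and let $p_1,\dots,p_n$ be the poles of $\widehat\Sigma$.

\begin{definition}
The divisor $E_j(\Sigma)\subset N(x)$ is the closure of the locus where exactly two branch points collide, $\widehat\Sigma$ acquires a node, and the vanishing cycle bounds a disc in $\widehat\Sigma$ containing $p_j$.
\end{definition}

In other words, the node is separating and $p_j$ lies on the rational component. This divisor may be empty.

Suppose moreover that all the poles are simple. Let $\omega$ be a local generator of the Hodge bundle of the family above, and put $v_j=\Res_{p_j}(f\omega)$. A nonzero dualizing form on a genus one curve with at most one node vanishes exactly on the rational tail, if there is one. Hence, outside codimension 2,
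\begin{equation}\label{e:residues}
\{v_j=0\}=E_j(\Sigma),\qquad v_1+\cdots+v_n=0.
\end{equation}
The ratios $v_i/v_j$ do not depend on $\omega$.

\subsection{The residue map is regular}
We first extend Krull's principal ideal theorem to rationally smooth spaces. For quotient singularities, the lemma is immediate, because every divisor is locally $\Q$-Cartier.

\begin{lemma}\label{l:krull}
Let $Y$ be a normal complex space that is a rational homology manifold. Every irreducible component of an intersection of $r$ divisors in $Y$ has codimension at most $r$.
\end{lemma}

\begin{proof}
It suffices to show that a divisor $E$ meets an irreducible analytic set not contained in $E$ in pure codimension one. If this fails, then cutting by general hypersurfaces gives an irreducible surface germ $(S,y)$ with $S\cap E=\{y\}$.

Shrink $Y$ around $y$, and take a projective resolution $\nu:\widetilde Y\to Y$. By Poincar\'e duality, $E$ has a class in $H^2_E(Y,\Q)$. Its pullback to $H^2_{\nu^{-1}(E)}(\widetilde Y,\Q)$ is the class of a $\Q$-divisor $\widetilde E$ supported on $\nu^{-1}(E)$. We have $\nu_*\widetilde E=E$, and $\widetilde E$ has degree zero on every curve contracted by $\nu$. By the negativity lemma \cite[Lemma 3.39]{KM}, whose proof applies to projective morphisms of complex spaces, $\widetilde E$ is effective and its support contains $\nu^{-1}(y)$.

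Choose a smooth connected surface $\widetilde S\to\widetilde Y$ that maps properly and generically finitely onto $S$. The pullback of $\widetilde E$ to $\widetilde S$ is a nonzero effective divisor. It is supported on curves contracted to $y$, and it has degree zero on each of them. This contradicts the negative definiteness of their intersection matrix.
\end{proof}

For the rest of this section, suppose that
\begin{equation}\label{e:hyp}
\parbox{0.85\textwidth}{$Y\to N(x)$ is proper and bimeromorphic, $Y$ is a normal rational homology manifold, and \eqref{e:small} holds.}
\end{equation}
Then $Y\to N(x)$ is an isomorphism outside subsets of codimension 2 on both sides. We also write $E_j(\Sigma)$ for the strict transforms in $Y$.

Suppose the poles are simple and $y\in Y-E_j(\Sigma)$. By \eqref{e:residues} and normality, each $v_i/v_j$ is holomorphic near $y$, with zero set $E_i(\Sigma)$. Since $\sum_{i<n}v_i/v_n=-1$, it follows that in $Y$,
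\begin{equation}\label{e:redundant}
E_1(\Sigma)\cap\cdots\cap E_{n-1}(\Sigma)\subset E_n(\Sigma)\qquad\text{if all poles are simple.}
\end{equation}

\begin{proposition}\label{p:empty}
For every genus one cluster $\Sigma$ of $x$, the divisors $E_j(\Sigma)$ have no common point in $Y$.
\end{proposition}

\begin{proof}
Suppose $Z$ is an irreducible component of their intersection. Choose $y\in Z$ that lies on no other component and has the largest possible number of distinct branch points. Let $x'\in N(x)$ be its image, and choose discs for $x'$ inside those for $x$. Cut the torus $\widehat\Sigma$ along the boundaries of the clusters of $x'$ that it contains. The pieces are these clusters and certain \emph{outer pieces}. Each outer piece covers the complement of the new discs in $\PP^1$, so it contains a pole.

We first find a genus one cluster of $x'$. Every $E_j(\Sigma)$ meets $N(x')$, and the corresponding vanishing cycle lies in a cluster of $x'$. Thus the outer piece containing $p_j$ lies in a disc in $\widehat\Sigma$. It follows that all the cutting circles are contractible. The complement of the maximal discs that they bound is a piece $\Sigma'$ of genus one, which must be a cluster.

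Let $D_1,\dots,D_{n'}$ be the discs complementary to $\Sigma'$. They correspond to the poles of $\widehat{\Sigma}'$. If $p_j\in D_l$, then $E_l(\Sigma')\subset E_j(\Sigma)$ by definition. Equality holds over $N(x')$ when $p_j$ lies in the outer piece adjacent to $\partial D_l$. Indeed, the union of that piece with $\Sigma'$ is connected and has genus one, so a vanishing cycle in another cluster cannot bound a disc containing $p_j$. There is such a $p_j$ for each $l$. Hence, near $y$,
\[Z=E_1(\Sigma')\cap\cdots\cap E_{n'}(\Sigma').\]

Let $d'$ be the degree of $\Sigma'$. It has $b'=d'+n'$ branch points. By Lemma \ref{l:krull}, $\codim Z\le n'$. If $d'=n'$, then \eqref{e:redundant} improves this to $\codim Z\le n'-1$. In both cases, $2\codim Z\le b'-1$. By our choice of $y$, these $b'$ branch points coincide at all points of $Z$ near $y$. Thus $\codim\br(Z)\ge b'-1$, contradicting \eqref{e:small}.
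\end{proof}

\subsection{The cone over $\Gr(2,5)$}
Let $U$ be the moduli stack of tuples $(E,p_1,\dots,p_6,\omega)$ of the following kind. The curve $E$ is reduced, connected, and projective of arithmetic genus one. The $p_i$ are distinct smooth points with $h^0(\OO(p_i))=1$ and $\sum p_i$ ample. Finally, $\omega$ is a nonzero section of the dualizing sheaf.

\begin{theorem}[Lekili-Polishchuk {\cite[Theorem A and \S1]{LP}}]\label{t:LP}
The stack $U$ is the affine cone over the Pl\"ucker embedding of $\Gr(2,5)$. The bundle $H^0(E,\OO(\sum p_i))$ on $U$ has a basis $1,h_2,\dots,h_6$, where $h_i$ has poles only at $p_1$ and $p_i$, and $h_i\omega$ has residues $1$ and $-1$ there.
\end{theorem}

By the Gysin sequence, $H^4(U-0,\Q)$ is the cokernel of the Lefschetz map $H^2(\Gr(2,5))\to H^4(\Gr(2,5))$, which has dimension one. Thus $U\times\C^r$ is not a rational homology manifold at any point of $0\times\C^r$. The next lemma shows that this singularity cannot be removed without extracting a divisor.

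\begin{lemma}\label{l:rigid}
Let $W\subset U\times\C^r$ be open. Let $\psi:Y'\to W$ be a proper bimeromorphic morphism from a normal space that contracts no divisor. Then $\psi$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\widetilde W$ be the blowup of $W$ along $0\times\C^r$, which is smooth. The vector fields of $\GL_5\times\C^r$ lift to $\widetilde W$. They also lift to $Y'$, because $Y'$ is normal and agrees with $W$ outside codimension 2. The indeterminacy locus of $\widetilde W\dashrightarrow Y'$ is invariant under their local flows and has codimension at least 2. All orbits in $\widetilde W$ have codimension at most 1, so this locus is empty. We get a proper surjection $\widetilde W\to Y'$.

On an exceptional fiber $\Gr(2,5)$, the fibers of this surjection are permuted by $\GL_5$. The stabilizer of a point is a maximal subgroup, so the map is constant or injective there. If it were injective on one exceptional fiber, then the image of the exceptional divisor would be a divisor contracted by $\psi$. So it is constant on all of them. Thus $\psi$ is finite, and it is an isomorphism because $W$ is normal.
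\end{proof}

\begin{theorem}\label{t:obstruction}
Suppose that $x\in N$ lies above $12[0]+[c_1]+\cdots+[c_{b-12}]$, with the $c_i$ distinct and nonzero, and that $x$ has a cluster $\Sigma$ of type $(1,(1^6))$. Then no $Y$ satisfies \eqref{e:hyp}.
\end{theorem}

\begin{proof}
Let $P=\{(v_1,\dots,v_6)\in(\C^\times)^6:v_1=1,\ \sum v_i=0\}$, which is an open subset of the hyperplane $\PP^4\subset\PP^5$. A point $(u,v,c)$ of $X=U\times P\times\A^1$ defines a function
\[f=c-\sum_{i\ge2}v_ih_i\]
with $\Res_{p_i}(f\omega)=v_i$. This function has a pole on each component of the curve, so it is a finite flat cover of degree 6. We get a branch morphism $X\to\Sym^{12}$, and the preimage of $\Conf^{12}(\A^1)$ is the space of marked covers of type $(1,(1^6))$. Since $X$ is normal and irreducible, the branch morphism factors through a birational morphism $X\to N_\Sigma$.

Let $W\subset X\times\C^{b-12}$ be the preimage of $N(x)\subset N_\Sigma\times\C^{b-12}$. The automorphism $(f,\omega)\mapsto(\varepsilon f,\varepsilon^{-1}\omega)$ of $X$ multiplies the branch points by $\varepsilon$. Taking $\varepsilon$ small, we see that $W$ contains points above the vertex of $U$.

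Suppose $Y$ exists. By Proposition \ref{p:empty}, the residues define a holomorphic map $v:Y\to\PP^4$. Put
\[Y'=v^{-1}(P)=Y-\bigcup_jE_j(\Sigma).\]
Outside codimension 2, the space $Y'$ carries a family of \emph{integral} genus one curves with functions having six simple poles. This gives a map to $W$. Since $Y'$ is normal, $U$ is affine, and $v$ is holomorphic, it extends to $\psi:Y'\to W$. The map $\psi$ commutes with the maps to $N(x)$, so it is bimeromorphic and contracts no divisor. It is proper, because $Y'$ is proper over $N(x)\times P$ and $\psi$ is a morphism over $N(x)\times P$.

By Lemma \ref{l:rigid}, $Y'\cong W$. This is impossible, since $W$ is not a rational homology manifold.
\end{proof}

\section{Canonical resolutions}\label{s:canonical}
We now turn to existence. We will resolve the deformation spaces of individual curve singularities in a way that glues automatically.

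\begin{definition}
A \emph{canonical resolution} of a reduced complex space $B$ is a proper bimeromorphic morphism $\widetilde B\to B$ that contracts no divisor, such that $\widetilde B$ is smooth and $K_{\widetilde B}$ is relatively ample.
\end{definition}

Let $B^\nu$ be the normalization of $B$. A canonical resolution must be $\Proj\bigoplus_{m\ge0}\OO(mK_{B^\nu})$. It exists exactly when this algebra is locally finitely generated and its $\Proj$ is smooth \cite[Lemma 6.2]{KM}. Consequently, canonical resolutions are unique and glue. They are compatible with products, and their existence can be tested after multiplying by a smooth factor. If $B$ is algebraic, so is its canonical resolution, since it is the blowup of the sheaf $\OO(mK_{B^\nu})$ for sufficiently divisible $m$.

For a reduced curve singularity with complete local ring $A$, let $B(A)$ be the closure of the locus of smooth fibers in its versal base, with the reduced structure. We call $A$ \emph{resolvable} if the germ $B(A)$ has a canonical resolution. We then write $\varphi(A)$ for the dimension of the central fiber of that resolution. If $B(A)$ is empty, we set $\varphi(A)=-\infty$.

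Let $D^d_b$ be Deopurkar's space of finite flat degree $d$ covers of $\A^1$ with branch divisor of degree $b$, marked at infinity as in \cite[\S10.2]{Ch}. We use two facts from \cite[Theorem A, \S\S5--6]{De}. First, $D^d_b$ is projective over $\Sym^b$. Second, at a cover $X\to\A^1$, it is smooth over the product of the versal bases of the singularities of $X$. Let $\overline D^d_b$ be the closure of $\Hur^d_b$ in $D^d_b$. Smooth covers deform to simply branched ones, so there is an isomorphism of germs
\begin{equation}\label{e:product}
(\overline D^d_b,X)\cong(\text{a smooth germ})\times\prod_{x\in X^{\mathrm{sing}}}B(\widehat\OO_{X,x}).
\end{equation}
For $d\le5$, forgetting the resolvent gives a morphism $R^d_b\to\overline D^d_b$.

\begin{proposition}\label{p:ample}
For $2\le d\le5$, the canonical bundle of $R^d_b$ is ample over $\Sym^b$, and $R^d_b\to\overline D^d_b$ is a canonical resolution.
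\end{proposition}

\begin{proof}
By \cite[Theorem 1.2]{Ch} and Theorem \ref{t:five}, the morphism is birational and contracts no divisor. It remains to prove ampleness on each connected component $F$ of a reduced fiber of $\br$. We may assume that $d\ge3$. Let $(G_d,V_d)$ be the prehomogeneous vector space defining $R^d_b$.

Along $F$, the marked \'etale cover away from the branch points is constant, and hence so is $(P,v)$. Trivializing $P$ on the punctured formal discs at the branch points gives a morphism from $F$ to a product of affine Grassmannians of $G_d$. It is injective, so it is finite onto its image.

For a representation $W$, let $L_W$ be the inverse determinant bundle of the lattices $W_P$. The analogue of \eqref{e:tangent} gives $K|_F\cong L_{V_d}\otimes L_{\mathfrak{g}_d}^{-1}$. Each reduced component of the affine Grassmannian is a translate of the affine Grassmannian of the derived group. On each simple factor of the latter, $L_W$ is the ample generator raised to the Dynkin index of $W$ \cite{KNR}. The differences of indices are as follows:
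\[
\begin{array}{c|c|c|c}
d&\text{derived group}&V_d&\text{index of }V_d-\text{index of }\mathfrak{g}_d\\\hline
3&\SL_2&\Sym^3\C^2&10-4\\
4&\SL_3\times\SL_2&\Sym^2\C^3\otimes\C^2&(10-6,\ 6-4)\\
5&\SL_4\times\SL_5&\C^4\otimes\Lambda^2\C^5&(10-8,\ 12-10)
\end{array}
\]
All of them are positive, so $K|_F$ is ample.
\end{proof}

\begin{corollary}\label{c:multfive}
Every reduced curve singularity of multiplicity $m\le5$ is resolvable.
\end{corollary}

\begin{proof}
A general element $t$ of the maximal ideal has degree $m$. Choose coordinates $s_i$ on the branches so that $t=s_i^{\nu_i}$. Gluing the singularity into the union of the affine lines with coordinates $s_i$ gives a degree $m$ cover of $\A^1$ that is \'etale away from 0. Now apply \eqref{e:product} and Proposition \ref{p:ample}.
\end{proof}

\section{Singularities of multiplicity 6}\label{s:six}
Let $(A,\mathfrak{m})$ be a reduced curve singularity of multiplicity $m$, with normalization $\widetilde A$. Since $\mathfrak{m}\widetilde A$ has colength $m$, we have $\delta\ge m-1$, with equality exactly when $A=\C+\mathfrak{m}\widetilde A$. Thus the only singularities with $\delta\le5$ not covered by Corollary \ref{c:multfive} are the \emph{partition singularities}
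\[\C+\prod_is_i^{\nu_i}\C[[s_i]],\qquad\sum\nu_i=6.\]
This section proves the following.

\begin{proposition}\label{p:six}
Every partition singularity $A$ of multiplicity $6$ is resolvable, and $\varphi(A)\le4$.
\end{proposition}

\subsection{The construction}
Consider triples $(X,p,\xi)$, where $X$ is an integral projective curve of arithmetic genus 5, $p$ is a smooth point with $H^1(\OO(5p))=0$, and $\xi$ is a nonzero tangent vector at $p$. By \cite[Theorem A]{Po}, they form an affine scheme of finite type. This scheme is versal for the singularities of each $X$, since reduced curves have no local-to-global obstructions. Let $B$ be the closure of the locus of smooth curves in it.

Let $X_0$ be obtained from $\PP^1$ by replacing the local ring at $s=0$ with $\C+s^6\OO$, and take $p=\infty$. Replacing $s^6$ with nearby polynomials of degree 6 produces all the partition singularities of multiplicity 6. By openness and semicontinuity, it suffices to prove Proposition \ref{p:six} for $X_0$.

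Let $\omega$ be the relative dualizing sheaf over $B$. Over the locus of smooth curves, $\Sym^2\omega$ is a flat quotient of itself. Let $B'$ be the closure of this section in the relative Quot scheme of $\Sym^2\omega$, and let $M$ be the universal quotient. Then $B'\to B$ is projective, and it is an isomorphism over the Gorenstein curves. On each fiber,
\[H^1(M)^\vee=\Hom(M,\omega)\subset\Hom(\omega\otimes\omega,\omega)=\Hom(\omega,\OO)=0.\]
So $H^0(M)$ is a vector bundle of rank 12 on $B'$. Let $\lambda_2$ be its determinant. The vector $\xi$ identifies $\lambda_2$ with $\det H^0(M(kp))$ for all $k\ge0$, so $\lambda_2$ is ample over $B$.

We will show that $B'$ is the canonical resolution near $X_0$. Let $\Phi\subset B'$ be the fiber above $X_0$.

\subsection{The central fiber and its fixed points}
The forms $x_i=s^{i-6}ds$, for $0\le i\le4$, are a basis of $H^0(\omega_{X_0})$. They embed the normalization of $X_0$ as a rational normal quartic $\Gamma\subset\PP^4$. Let $Z\subset\Gamma$ be the subscheme $s^6=0$. Put $S=\C[x_0,\dots,x_4]$, and let $I_\Gamma\subset I_Z\subset S_2$ be the spaces of quadrics containing $\Gamma$ and $Z$. The space $I_\Gamma$ has the basis
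\begin{align*}
q_2&=x_0x_2-x_1^2,&q_3&=x_0x_3-x_1x_2,&q_4&=x_1x_3-x_2^2,\\
q_4'&=x_0x_4-x_2^2,&q_5&=x_1x_4-x_2x_3,&q_6&=x_2x_4-x_3^2,
\end{align*}
and $I_Z=I_\Gamma\oplus\langle x_3^2,x_3x_4,x_4^2\rangle$.

At the singular point, the $x_i$ are minimal generators of $\omega_{X_0}$, and $ax_i=(as^i)x_0$ for $a\in\mathfrak{m}$. Thus $\mathfrak{m}\Sym^k\omega_{X_0}=\mathfrak{m}x_0^k$, and therefore
\begin{equation}\label{e:sym}
\Sym^k\omega_{X_0}=S_k\times_{\OO_Z(k)}\OO_\Gamma(k).
\end{equation}
In particular, the torsion of $\Sym^2\omega_{X_0}$ is $I_Z$, and the torsion-free quotient has Euler characteristic 9. Since $\chi(M)=12$, a point of $\Phi$ is given by a 6-dimensional subspace $Q\subset I_Z$. At this point, the kernel of $S_2\to H^0(M)$ is $Q\cap I_\Gamma$.

Changes of the coordinate $s$ are automorphisms of the singularity. By versality, they extend to automorphisms of its deformation over the germ of $B$. The construction of $B'$ depends only on this deformation, so they also extend to the germ of $B'$ along $\Phi$. On $\Phi\subset\Gr(6,I_Z)$, they act through a connected solvable algebraic group $\mathcal{A}$. By Borel's fixed point theorem, every nonempty closed $\mathcal{A}$-invariant subset of $\Phi$ contains a fixed point.

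\begin{lemma}\label{l:fixed}
Every $\mathcal{A}$-fixed point of $\Phi$ has the form
\[Q_{\alpha,\beta}=\langle\alpha q_4+\beta q_4',\ q_5,\ q_6,\ x_3^2,\ x_3x_4,\ x_4^2\rangle,\qquad(\alpha:\beta)\in\PP^1.\]
\end{lemma}

\begin{proof}
A fixed $Q$ is graded, with $x_i$ in weight $i$. It is also stable under the vector fields $e_k=-s^{k+1}\partial_s$, which act by $e_kx_i=(5-i-k)x_{i+k}$, where $x_j=0$ for $j>4$. We compute
\begin{gather*}
e_1q_2=2q_3,\quad e_1q_3=q_4'+2q_4,\quad e_1q_4=q_5,\quad e_1q_4'=4q_5,\quad e_1q_5=2q_6,\\
e_2q_4=-2q_6,\quad e_2q_4'=x_2x_4,\quad e_2q_5=x_3x_4,\quad e_1(x_3x_4)=x_4^2.
\end{gather*}
Thus $q_3$ generates a module of dimension 7, so $Q$ contains neither $q_2$ nor $q_3$. The pair $q_4,q_4'$ also generates a module of dimension 7, so $Q$ has at most one dimension in weight 4. The part of $I_Z$ of weight at least 5 has dimension 5, and the lemma follows.
\end{proof}

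We have $Q_{\alpha,\beta}\cap I_\Gamma=\langle\alpha q_4+\beta q_4',q_5,q_6\rangle$. If $\beta\ne0$, these three quadrics have independent differentials at $p=(0:0:0:0:1)$.

If $\beta=0$, they cut out the cone $\PP(1,1,3)$ over a twisted cubic, embedded by
\[(x_0,\dots,x_4)=(w,u^3,u^2v,uv^2,v^3).\]
On this cone, $\Gamma$ is the divisor $wv=u^4$, and the zero scheme $V(Q_{1,0})$ is the divisor $v^4=0$. They meet in $Z$. Let $C_0$ be their union. It is defined by a form of degree 8, so its ideal is the canonical module of the cone, twisted by $-1$. Hence $C_0$ is arithmetically Gorenstein, with the Hilbert function of a canonical curve of genus 5. Its ideal in $S$ is generated by three quadrics and two cubics.

\subsection{Smooth charts}
\begin{lemma}\label{l:charts}
Let $Q\in\Phi$, and suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $Q\cap I_\Gamma$ is spanned by three quadrics with independent differentials at $p$.
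\item $Q=Q_{1,0}$.
\end{enumerate}
Then near $Q$, the space $B'$ is smooth, and the curves with singularities worse than nodes have codimension at least $2$. Moreover, a nearby point $Q'\in\Phi$ is determined by $Q'\cap I_\Gamma$ in case (i), and by the curve $\Gamma\cup V(Q')$ in case (ii).
\end{lemma}

\begin{proof}
Let $\widehat B\to B'$ be the $\PGL_5$-torsor of identifications $\PP H^0(\omega)\cong\PP^4$. The basis $x_i$ lifts $\Phi$ to $\widehat B$. In both cases, $S_2\to H^0(M)$ is surjective at $Q$. Choose twelve quadratic monomials that map to a basis, and let $\widehat B_0\subset\widehat B$ be the open set where they do so. This is the nonvanishing locus of a section of an ample bundle on a scheme projective over an affine one. So $\widehat B_0$ is affine.

We next define a smooth variety $\mathcal{G}$ of subschemes of $\PP^4$, together with a morphism to it from a neighborhood of $Q$ in $\widehat B_0$.

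In case (i), let $\mathcal{G}$ be the Grassmannian of nets of quadrics, to which we associate their base schemes. The morphism is given by the kernel of $S_2\to H^0(M)$.

In case (ii), the Hilbert scheme is smooth at arithmetically Gorenstein subschemes of codimension 3 \cite{MR}. Let $\mathcal{G}$ be a connected open neighborhood of $C_0$ consisting of such curves, with the same Hilbert function and at most two cubic generators. To get the morphism, consider the subscheme of $\Proj\Sym\omega$ cut out by $\ker(\Sym^2\omega\to M)$. By \eqref{e:sym}, its fiber at $Q'\in\Phi$ is $\Gamma$ glued to $V(Q')$ along $Z$. At $Q$, this fiber embeds in $\PP^4$ as $C_0$, which has the Hilbert polynomial of the generic fiber. Since $\widehat B$ is reduced and irreducible, we get a flat family of subschemes of $\PP^4$ near $Q$.

In both cases, the members of $\mathcal{G}$ that are not integral curves with at most one node have codimension at least 2. Indeed, the nets whose base scheme is not a smooth curve form an irreducible variety, as one sees by marking a base point and a quadric singular there. The general such base scheme is integral with one node. In case (ii), the curves that are not complete intersections are cut out by the Pfaffians of $5\times5$ matrices with entries of fixed degrees \cite{BE}. They form an irreducible proper subvariety of $\mathcal{G}$ whose general member is a smooth trigonal curve.

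Now let $\mathcal{P}$ be the variety of the following triples: a member of $\mathcal{G}$ whose net of quadrics is complementary to the twelve monomials, a point at which it is a smooth curve having contact of order at most 4 with every hyperplane, and a nonzero tangent vector there. It is smooth over $\mathcal{G}$. Our morphism lifts to a morphism $\theta$ from a neighborhood of $Q$ to $\mathcal{P}$.

An integral nodal member of $\mathcal{P}$ is a smoothable canonical curve with $H^1(\OO(5p))=0$, so it defines a point of $\widehat B_0$. These members have a complement of codimension at least 2. Since $\mathcal{P}$ is smooth and $\widehat B_0$ is affine, we obtain a morphism $\mathcal{P}\to\widehat B_0$. It is a birational inverse of $\theta$, so $\theta$ is an isomorphism near $Q$. All the assertions follow.
\end{proof}

\subsection{The dimension of the central fiber}
Polarization identifies $I_\Gamma$ with the space of ternary quadratic forms, by the rule
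\[q\bigl(x(s),x(s')\bigr)=(s-s')^2\,\bar q\bigl(y(s),y(s')\bigr),\]
where $x(s)=(1,s,\dots,s^4)$ and $y(s)=(1,s,s^2)$. For a net $\mathfrak{n}\subset I_\Gamma$, let $J_\mathfrak{n}(s)$ be the Jacobian determinant of the corresponding net of conics, evaluated at $y(s)$. It has degree at most 6, and its coefficients are linear in the Pl\"ucker coordinates of $\mathfrak{n}$. Comparing coefficients of powers of $s'$ gives two facts. The Jacobian minor of $\mathfrak{n}$ with respect to $x_0,x_1,x_2$ restricts on $\Gamma$ to $s^6J_\mathfrak{n}(s)$, up to a nonzero constant. Also, $J_\mathfrak{n}$ has degree 6 exactly when $\mathfrak{n}$ has independent differentials at $p$.

Let $\Lambda\subset\Lambda'\subset\Gr(3,I_\Gamma)$ be the closed subsets where $J_\mathfrak{n}=0$ and $J_\mathfrak{n}\in\C s^6$, respectively.

\begin{lemma}\label{l:nets}
We have $\dim\Lambda\le3$ and $\dim\Lambda'\le4$.
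\end{lemma}

\begin{proof}
If the Jacobian cubic of a net of conics is zero, then the net maps $\PP^2$ to a smooth conic. By unique factorization, the net is $\langle l^2,ll',l'^2\rangle$ for linear forms $l,l'$. These nets form a surface.

A general net has an irreducible Jacobian cubic. So the nets whose Jacobian cubic is nonzero and contains some smooth conic form a set of dimension at most 8. This set maps equivariantly to the 5-dimensional homogeneous space of smooth conics, so its fibers have dimension at most 3. Thus $\dim\Lambda\le3$. Finally, $\Lambda$ is a hyperplane section of the projective variety $\Lambda'$.
\end{proof}

\begin{lemma}\label{l:dimphi}
We have $\dim\Phi\le4$.
\end{lemma}

\begin{proof}
An irreducible component $\Phi_1$ of $\Phi$ is $\mathcal{A}$-invariant, so it contains some $Q_{\alpha,\beta}$. Near this point of $B'$, the kernel of $\Sym^2H^0(\omega)\to H^0(M)$ is a net $\mathfrak{n}$. Extend the $x_i$ to a local basis of $H^0(\omega)$.

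On a smooth complete intersection canonical curve, adjunction shows that the Jacobian minor of $\mathfrak{n}$ with respect to $x_0,x_1,x_2$ is a constant multiple of the Wronskian $x_3dx_4-x_4dx_3\in H^0(\omega^3)$. The Wronskian does not vanish at $p$, so the same holds on $X_0$ by specialization. There the two sections are $s^{-12}J_\mathfrak{n}(s)\,ds^3$ and $s^{-6}ds^3$. Hence $Q\mapsto Q\cap I_\Gamma$ maps a neighborhood of $Q_{\alpha,\beta}$ in $\Phi_1$ to $\Lambda'$.

If the image is not contained in $\Lambda$, then Lemma \ref{l:charts}(i) applies at a general point of $\Phi_1$. This gives $\dim\Phi_1\le\dim\Lambda'\le4$.

Otherwise $\beta=0$, and it suffices to show that the fiber through $Q_{1,0}$ has dimension at most 1. Let $Q'$ be a nearby point of this fiber. The curve $\Gamma\cup V(Q')$ is Cohen-Macaulay of degree 8 and lies on $\PP(1,1,3)$. So it is the divisor of $(wv-u^4)h$, for a form $h$ of degree 4 close to $v^4$. Its two parts meet only at $s=0$, so the Laurent polynomial $h(1,s,s^{-1})$ is a multiple of $s^4$. Hence $h\in\langle v^4,wv-u^4\rangle$. The curve moves in a pencil, and it determines $Q'$ by Lemma \ref{l:charts}(ii).
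\end{proof}

\begin{proof}[Proof of Proposition \ref{p:six}]
Consider the points of $\Phi$ at which $B'$ is singular, or at which the curves with singularities worse than nodes have codimension 1. They form a closed $\mathcal{A}$-invariant set. By Lemmas \ref{l:fixed} and \ref{l:charts}, it contains no fixed point, so it is empty. Thus, over a neighborhood of $X_0$, the space $B'$ is smooth and $B'\to B$ contracts no divisor.

On the moduli stack of pointed nodal curves, we have $K=13\lambda-2\delta+\psi$ and $\lambda_2=13\lambda-\delta$, where $\lambda$, $\delta$, and $\psi$ are the Hodge, boundary, and cotangent classes \cite{HM}. So $K_{B'}=2\lambda_2-13\lambda+\psi$ outside codimension 2, and hence over the whole neighborhood. The classes $\lambda$ and $\psi$ come from $B$, so $K_{B'}$ is relatively ample. Thus $B'$ is the canonical resolution, and Lemma \ref{l:dimphi} gives the bound on $\varphi$.
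\end{proof}

\section{Constructing small compactifications}\label{s:existence}
In this section, $H$ is a component of $\Hur^d_b$ of type $(g,\mu)$, where $\mu$ has $n$ parts.

\subsection{Genus zero}
\begin{proposition}\label{p:zero}
If $g=0$, then $H$ has a smooth small compactification that is projective over $\Sym^b$.
\end{proposition}

\begin{proof}
Let $Y$ be the space of marked genus zero stable maps $f:X\to\PP^1$ such that $f^{-1}(\infty)=\sum\mu_ip_i$ for distinct smooth points $p_i$. An automorphism preserving the marking is trivial on the noncontracted components. By stability, it is then trivial on the contracted trees. The deformations of $(X,p_i)$ are unobstructed, and $H^1(X,\OO(\sum\mu_ip_i))=0$. Hence $Y$ is smooth of dimension $(n-3)+(d+1)=b$.

The branch divisor of \cite{FP} defines $\br:Y\to\Sym^b$. In a degeneration whose branch points stay bounded, the marked family is constant over a neighborhood of $\infty$, and stable reduction does not change it there. So $\br$ is proper. It is projective, because $Y$ is quasi-finite over the projective coarse space of stable maps.

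Each fiber is a finite union of products of spaces $\overline{M}_{0,k}$, with one factor for each contracted tree having $k\ge3$ attaching nodes. Such a tree contributes at least $2k-2$ to the branch divisor. Since $2(k-3)+1<2k-2$, the morphism $\br$ is small. The component of $Y$ containing $H$ is the required compactification.
\end{proof}

\subsection{The case $g+n\le6$}
We first need a local estimate. Fix $\widetilde A=\prod_{i=1}^r\C[[s_i]]$ and an integer $\delta\le5$. Let $\mathcal{T}$ be the variety of local subalgebras of $\widetilde A$ of colength $\delta$. All of them are resolvable, by Corollary \ref{c:multfive} and Proposition \ref{p:six}, and $\varphi$ is upper semicontinuous on $\mathcal{T}$. For a constructible subset $\mathcal{T}'\subset\mathcal{T}$, put
\[\dim^+\mathcal{T}'=\max_j\bigl(j+\dim\{A\in\mathcal{T}':\varphi(A)=j\}\bigr).\]
Let $t\in\widetilde A$ have positive finite order on each branch, and let $e$ be the sum of these orders. Let $\mathcal{T}(t)$ be the set of $A\in\mathcal{T}$ containing $t$. Each such $A$ is a degree $e$ cover of the formal disc whose discriminant has valuation $\beta=2\delta+e-r$. For $2\le e\le5$, \eqref{e:product} and Proposition \ref{p:ample} give
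\begin{equation}\label{e:slopes}
\dim^+\mathcal{T}(t)\le\dim F^e_\beta\le c_e\beta,\qquad(c_2,c_3,c_4,c_5)=(0,\tfrac16,\tfrac14,\tfrac13).
\end{equation}
The constants $c_3$ and $c_4$ come from \cite[\S9]{Ch}, and $c_5$ comes from Proposition \ref{p:third}.

\begin{lemma}\label{l:local}
If $\beta\ge2$, then $2\dim^+\mathcal{T}(t)+1<\beta$.
\end{lemma}

\begin{proof}
For $e\le5$, this follows from \eqref{e:slopes} and the smallness of $R^e_\beta$. It is trivial for $\delta=0$. So assume $e\ge6$ and $\delta\ge1$, and put $\gamma=\delta-r+1\ge0$. Then $\beta\ge\gamma+\delta+5$, so it suffices to prove
\begin{equation}\label{e:goal}
\dim^+\mathcal{T}\le(\gamma+\delta+3)/2.
\end{equation}
For a tuple $\nu$ of positive integers, let $\mathcal{T}_\nu$ be the set of $A$ with $\mathfrak{m}_A\widetilde A=s^\nu\widetilde A$. These have multiplicity $m=\sum\nu_i$, where $2\le m\le6$. If $m=6$, then $\delta=5$ and $\mathcal{T}_\nu$ is a point, so Proposition \ref{p:six} gives \eqref{e:goal} for $\mathcal{T}_\nu$.

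Suppose $m\le5$. Working modulo high powers of the $s_i$, consider the pairs $(A,u)$ where $A\in\mathcal{T}_\nu$ and $u\in\mathfrak{m}_A$ has order exactly $\nu$. The subspace $\mathfrak{m}_A$ has codimension $\delta+1-m$ in $s^\nu\widetilde A$. Changes of the coordinates $s_i$ preserve $\varphi$ and act transitively on the elements of order $\nu$. Counting the pairs in two ways and applying \eqref{e:slopes} to $s^\nu$, we get
\[\dim^+\mathcal{T}_\nu\le\dim^+\mathcal{T}(s^\nu)+\delta+1-m\le c_m(\gamma+\delta+m-1)+\delta+1-m.\]
For $m=2,3,4,5$, subtracting the right-hand side from $(\gamma+\delta+3)/2$ leaves
\[\frac{\gamma+5-\delta}{2},\qquad\frac{2\gamma+19-4\delta}{6},\qquad\frac{\gamma+15-3\delta}{4},\qquad\frac{\gamma+25-5\delta}{6},\]
respectively. These are nonnegative because $\delta\le5$. For $m=3$, we also use that $r\le3$, so that $\gamma\ge\delta-2$.
\end{proof}

\begin{proposition}\label{p:low}
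If $g+n\le6$, then $H$ has a smooth small compactification that is projective over $\Sym^b$.
\end{proposition}

\begin{proof}
Let $\overline H$ be the closure of $H$ in $D^d_b$. A cover $X$ in $\overline H$, completed smoothly above $\infty$, has arithmetic genus $g$ and at most $n$ irreducible components. So its total $\delta$-invariant is at most $g+n-1\le5$, and all its singularities are resolvable. By \eqref{e:product}, $\overline H$ has a canonical resolution $Y$, which is projective over $\Sym^b$.

Consider the fiber of $Y$ above a divisor with $\ell$ distinct points. There are finitely many possibilities for the marked normalization of $X$, for the partition of its points into points of $X$, and for the $\delta$-invariants. Fix these data. Each point $x\in X$ at which the cover is not \'etale has an associated set $\mathcal{T}_x(t)$ and integer $\beta_x\ge1$, with $\sum\beta_x=b$. There are at least $\ell$ such points. The corresponding part $F$ of the fiber has dimension at most $\sum_x\dim^+\mathcal{T}_x(t)$. By Lemma \ref{l:local},
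\[\ell+2\dim F\le\sum_x\bigl(1+2\dim^+\mathcal{T}_x(t)\bigr)\le\sum_x\beta_x=b.\]
Equality throughout requires exactly $\ell$ such points, each with $\beta_x=1$, so it requires the divisor to be reduced. Thus $Y$ is small.
\end{proof}

\subsection{Proofs of the main results}
Let $\theta$ be the tuple consisting of four copies of $(12)$ followed by two copies each of $(23)$, $(34)$, $(45)$, and $(56)$. It has length 12 and type $(1,(1^6))$. If a component of $\Hur^d_b$ contains a tuple beginning with a conjugate of $\theta$, then colliding the first twelve branch points gives a point $x$ as in Theorem \ref{t:obstruction}.

Such a component has no rationally smooth small compactification. Indeed, a complex space that is a rational homology manifold is locally irreducible, so its normalization is a homeomorphism. The normalized coarse space of the compactification would then map to $N$ and satisfy \eqref{e:hyp} over $N(x)$.

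\begin{proof}[Proof of Theorem \ref{t:main}]
Clearly (a) implies (b). For $d\le5$, statement (a) follows from \cite[Theorem 1.2]{Ch}, Theorem \ref{t:five}, and Proposition \ref{p:ample}; the cases $d\le2$ are trivial. Together with Propositions \ref{p:zero} and \ref{p:low}, this shows that (c) implies (a).

Now suppose that (c) fails, so that $d\ge6$, $g\ge1$, and $g+n\ge7$. We extend $\theta$ to a transitive tuple of type $(g,\mu)$. Appending one transposition can join two cycles of the product, which raises the genus by one. It can also cut a cycle in two, or attach a new sheet to a cycle, and neither changes the genus.

If $n\le6$, choose integers $1\le\nu_i\le\mu_i$ with $\sum\nu_i=6$. Joining cycles gives type $(7-n,\nu)$, and attaching sheets then gives $(7-n,\mu)$. If $n>6$, attaching sheets gives type $(1,(\mu_1,\dots,\mu_5,\mu_6+\cdots+\mu_n))$, and cutting then gives $(1,\mu)$. In both cases, appending pairs of equal transpositions raises the genus to $g$.

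After conjugating, we may assume that the product of our tuple is that of the tuples in $H$. Transitive tuples of transpositions with the same length and the same product form one braid orbit \cite{Kl}. So our tuple lies in $H$, and (b) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:range}]
(a) A type violating Theorem \ref{t:main}(c) has $d\ge6$ and $b=g+(g+n)+d-2\ge12$. A component of $\Hur^d_b$ is the open subset of a product of components of connected covers on which the branch divisors are disjoint. If $d\le5$ or $b\le11$, each factor has a smooth small compactification. Their product is smooth, and it is small because $\prod\Sym^{b_i}\to\Sym^b$ is finite. If $d\ge6$ and $b\ge12$, then some tuple begins with $\theta$, so there is no rationally smooth small compactification.

(b) Follow $\theta$ by two copies each of $(12),(23),\dots,(d-1\ d)$, and then by enough equal pairs to reach length $b$. The product is trivial. So this tuple defines a cover of a disc in $C-\sigma$ that extends to $C$ by the trivial cover. Collide the first twelve branch points, and let $x\in N$ be the point obtained in the same way over $\A^1$. Outside small discs around the resulting branch points, the cover has monodromy group $\mathbf{S}_d$, and hence has no automorphisms. The corresponding open subset of $\mathcal{H}^d_{(C;\sigma),b}$ is therefore isomorphic to $H(x)$, compatibly with the branch morphisms. As above, a rationally smooth small compactification would give a space satisfying \eqref{e:hyp}, contradicting Theorem \ref{t:obstruction}.
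\end{proof}

\end{document}
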